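\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\br}{\mathbf r}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\bx}{\bm\xi}
\newcommand{\bet}{\bm\eta}

\begin{document}

\title{Wave Theory of the Cherenkov Jets in a Pulsed Atom Laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An atom laser pulse that falls past its parent condensate develops twin jets and an interference pattern. The existing analytic theory locates the near-field caustic of noninteracting atoms reflected by a hard cylinder. We obtain the wave function itself, from the near field to the far field, by solving the two-dimensional Gross-Pitaevskii equation in the limit of weak gravity $g$. The barrier may have any height and need not be symmetric, and the repulsion between the atoms may have any fixed strength. For pulses with a smooth band of nonzero launch speeds, the solution is the gravity-free profile plus one explicit integral of norm $\sim g^{1/2}$. We prove that, once the pulse has passed the barrier, the error is $O(g)$ up to exponentially long times. The integral gives the phase and contrast of the fringes, the Airy profile of the jets, and the number of scattered atoms. In the far field the jets are straight and make an angle of $30^\circ$ with the vertical, whatever the barrier and the interaction strength.
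\end{abstract}

\maketitle

\section{Introduction}

An obstacle that moves through a Bose-Einstein condensate (BEC) faster than sound emits Bogoliubov-Cherenkov radiation. For uniform motion through a uniform fluid, the resulting wave pattern is well understood \cite{Carusotto,Gladush}. Henson \emph{et al.} \cite{Henson} observed a nonstationary version of this effect in a pulsed atom laser. The outcoupled atoms are expelled by the trapped BEC, and those launched upward fall back onto it. The beam then carries two jets and a system of fringes.

The analytic theory of Ref.~\cite{Henson} drops the interactions within the beam, replaces the BEC by a hard cylinder, and follows classical rays. Its outcome is a caustic curve, on which the ray density diverges. The far-field profile was obtained numerically, and the fringe spacing was compared with the formula for steady flow.

Classical trajectories have since been used to explain the caustics of a continuous atom laser that falls past optical barriers \cite{Mossman}. Wave theories are available for the emission and propagation of continuous beams \cite{Kramer,Riou}, and for caustics in superfluid dam breaks and matter-wave lenses \cite{Farrell,Guyomard}. We know of none for the returning pulse.

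The closest ideas come from electron physics. Rescattering in a static field has been studied in photodetachment \cite{Fabrikant}. In strong laser fields, rescattered electrons lie on shifted circles in momentum space \cite{Paulus} and form holograms with the direct electrons \cite{Huismans}. Their amplitude has been expressed through Airy functions \cite{Faria} and, in slowly varying fields, through the exact field-free scattering amplitude \cite{Tolstikhin}. We borrow this physical picture. Those theories concern linear equations and do not bound their errors.

In this paper we derive the wave function of the pulse from the nonlinear Gross-Pitaevskii (GP) equation, with a proved error bound in the limit of weak gravity. The interactions, the softness of the barrier and diffraction are all retained. A single formula, Eq.~\eqref{b}, covers the near and the far field. The curve of Ref.~\cite{Henson} is the set on which two of its stationary points merge.

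\section{Physical setup}\label{setup}

We use the dimensionless two-dimensional model that was simulated in Ref.~\cite{Henson},
\begin{equation}\label{gp}
i\partial_t\psi=\left(H_0+V(\br)+gz+\kappa|\psi|^2\right)\psi,\qquad H_0=-\tfrac12\Delta,\quad \br=(y,z).
\end{equation}
Here $V$ is the mean field of the trapped BEC, and gravity points along $-\ez$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_p$ for the $L^p$ norm. There are three assumptions.

(i) The barrier $V\ge0$ is Lipschitz continuous and vanishes outside the disk $\mathcal B=\{|\br|\le R\}$. The Thomas-Fermi profile is an example.

(ii) The coupling $\kappa\ge0$ is fixed, but need not be small.

(iii) The pulse is labeled by the velocity amplitude $a$ that it would acquire without gravity. This is any smooth function with $\|a\|=1$ that vanishes outside a band of speeds $0<u_1\le|\bx|\le u_2$. Appendix~\ref{appA} constructs a solution $\psi^0$ of Eq.~\eqref{gp} at $g=0$ that behaves as $(it)^{-1}e^{i|\br|^2/2t}a(\br/t)$ for $t\to\infty$. The initial state is $\psi(0)=\psi^0(0)$, independent of $g$.

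We let $g\to0$ with $V$, $\kappa$ and $a$ fixed. The constants $C$ and $c$, and those implied by $O(\cdot)$, are independent of $g$ and $t$.

The barrier enters the answer through its scattering state for a downward plane wave of speed $u$,
\begin{equation}\label{ls}
\varphi_u=e^{-iuz}-G_uV\varphi_u,\qquad G_u=(H_0-u^2/2-i0)^{-1}.
\end{equation}
The kernel of $G_u$ is the Hankel function $\frac i2H^{(1)}_0(u|\br-\br'|)$. Equation~\eqref{ls} is a Fredholm equation on $\mathcal B$ and has a unique solution for every $u>0$ \cite{Agmon}. Hence $\varphi_u\in C^1(\mathcal B)$ depends smoothly on $u$. Define
\begin{equation}\label{T}
T(\bq,u)=\frac1{2\pi}\int e^{-i\bq\cdot\br}V\varphi_u\,d^2r,\qquad
f(u,\bn)=-e^{i\pi/4}\sqrt{\frac{2\pi}{u}}\;T(u\bn,u),
\end{equation}
where $\bn$ is a unit vector. The scattered part of $\varphi_u$ behaves as $fe^{iu|\br|}/\sqrt{|\br|}$ at large distance. Thus $f$ is the exact scattering amplitude, and $\Sigma(u)=\oint|f|^2d\bn$ is the total cross section.

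\section{Theory}

\subsection{Overview}

An atom launched upward with speed $u$ returns at time $2u/g$. For small $g$ the cloud is by then dilute, and near the barrier it is a plane wave with a slowly drifting frequency. The barrier therefore scatters it almost as in the stationary problem \eqref{ls}. We call the sum of the scattered waves the \emph{echo}.

To state the result, set $\tau=gt$ and remove the free fall and the expansion:
\begin{equation}\label{frame}
\psi(\br,t)=\frac{e^{iS(\br,t)}}{it}\,\Psi(\bx,t),\qquad
\bx=\frac{\br}{t}+\frac{gt}{2}\ez,\qquad
S(\br,t)=\frac{|\br|^2}{2t}-\frac{gtz}{2}-\frac{g^2t^3}{24}.
\end{equation}
The map $\psi\mapsto\Psi$ preserves the norm. The density $|\Psi|^2$ is the image of the cloud in velocity units, centered on the freely falling origin. The echo is
\begin{equation}\label{b}
b_\tau(\bx)=-\int_0^{\tau/2}\frac{\lambda\,du}{u}\;a(u\ez)\,T(\bq,u)\,e^{i\Theta/g},
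\end{equation}
where
\begin{equation}\label{defs}
\lambda=\frac{1}{1-2u/\tau},\qquad \bet=\bx-u\ez,\qquad \bq=\lambda\bet-u\ez,\qquad \Theta=\lambda u|\bet|^2 .
\end{equation}

\emph{Main result.} Assume (i)--(iii) and fix any $\tau_*>2u_2$. There are constants $c,C>0$ such that, for all sufficiently small $g$,
\begin{equation}\label{main}
\|\Psi(t)-a-b_\tau\|\le
\begin{cases}
C\left[t^{-1}+g\ln(1/g)\right], & 1\le t\le\tau_*/g,\\[2pt]
Cg, & \tau_*/g\le t\le e^{c/g}.
\end{cases}
\end{equation}
For $\kappa=0$ there is no upper limit on $t$. For $\tau\ge\tau_*$ the fraction of atoms in the echo is
\begin{equation}\label{frac}
\|b_\tau\|^2=\frac g2\int_0^\infty\Sigma(u)\,|a(u\ez)|^2\,\frac{du}{u}+O(g^{3/2}).
\end{equation}

The echo thus has norm of order $g^{1/2}$, and dominates the error, whenever the integral in Eq.~\eqref{frac} is nonzero. The next two subsections prove Eqs.~\eqref{main} and \eqref{frac}, using three estimates that are established in the appendices.

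\subsection{2D Gross-Pitaevskii dynamics}

The first estimate describes the expansion without gravity (Appendix~\ref{appA}). There is a time $t_1>2R/u_1$ such that, for $t\ge t_1$,
\begin{equation}\label{psi0}
\psi^0=\frac{e^{i|\br|^2/2t}}{it}\sum_{l=0}^3t^{-l}a_l(\br/t)+\delta,\qquad \|\delta(t)\|_{H^2}\le Ct^{-4}.
\end{equation}
Here $a_0=a$, and each $a_l$ is smooth and supported within the support of $a$. Moreover, $\psi^0$ is continuous in $H^2\subset L^\infty$ for all $t\ge0$, so $\|\psi^0\|_\infty\le C/(1+t)$.

We define the incident wave by letting $\psi^0$ fall freely, using the Avron-Herbst transformation \cite{Avron,Carles}:
\begin{equation}\label{inc}
\psi_i(\br,t)=e^{-igtz-ig^2t^3/6}\,\psi^0(\br+\tfrac12gt^2\ez,t).
\end{equation}
This function solves Eq.~\eqref{gp} exactly, except that $V$ is replaced by the falling barrier $V_t(\br)=V(\br+\frac12gt^2\ez)$. Its profile in the variables \eqref{frame} is $a+O(1/t)$ in norm.

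The second estimate concerns stability (Appendix~\ref{appB}). Let $\Phi$ be a trial function with $\Phi(0)=\psi(0)$ and residual
\[
E=i\partial_t\Phi-(H_0+V+gz+\kappa|\Phi|^2)\Phi .
\]
Let $M_m$ be the supremum of $\|\Phi(t)\|_\infty$ over $m\le t\le m+1$. Suppose that, for all $N$,
\begin{equation}\label{hyp}
\int_0^\infty\|E\|\,dt\le Cg,\qquad \sum_{m\ge0}M_m^2\le C,\qquad \sum_{m=0}^NM_m\le C\ln\frac{N+2}{g}.
\end{equation}
Then
\begin{equation}\label{stab}
\|\psi(t)-\Phi(t)\|\le Cg\qquad\text{for }0\le t\le e^{c/g},
\end{equation}
and for all $t\ge0$ if $\kappa=0$. It remains to add to $\psi_i$ a reflected wave for which the conditions \eqref{hyp} hold.

\subsection{Analytic model}

The propagator of $H_0+gz$ over a time $\sigma$ is \cite{Avron}
\begin{equation}\label{U}
U(\sigma)=e^{-ig^2\sigma^3/24}\,e^{-ig\sigma z/2}\,e^{-i\sigma H_0}\,e^{-ig\sigma z/2}.
\end{equation}
An atom that meets the barrier for the $j$th time at $t=\tau/g$ has speed $u=\tau/2j$. For a smooth envelope $\alpha(\tau)$ with compact support in $(0,\infty)$, we define the arriving wave $I_j$, the source $F_j$ that it induces, and the radiated wave $W_j$:
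\begin{align}
I_j[\alpha]&=\alpha(\tau)\,e^{iS_j(\tau)/g}\,e^{-i\tau z/2j},\qquad S_j(\tau)=-\frac{\tau^3}{24j^2},\nonumber\\
F_j[\alpha]&=\alpha(\tau)\,e^{iS_j(\tau)/g}\,V\varphi_{\tau/2j},\label{IFW}\\
W_j[\alpha](t)&=-i\int_0^tU(t-s)\,F_j[\alpha](s)\,ds.\nonumber
\end{align}
Thus $(i\partial_t-H_0-gz)W_j=F_j$.

The third estimate gives the radiated wave on the barrier (Appendix~\ref{appC}). There is another envelope $\tilde\alpha$ of the same kind, independent of $g$, such that in $L^2(\mathcal B)$
\begin{equation}\label{loc}
W_j[\alpha]=-G_{\tau/2j}F_j[\alpha]+g^{1/2}I_{j+1}[\tilde\alpha]+O\!\left(g(1+\tau)^{-2}\right).
\end{equation}
The first term is the wave being emitted at time $t$. The second is the wave that was scattered upward earlier and has fallen back. Appendix~\ref{appC} also shows that, over the whole plane,
\begin{equation}\label{sup}
\|W_j\|_\infty\le C\ln(1/g)\ \text{ for all }\tau,\qquad \|W_j\|_\infty\le C/\tau\ \text{ for large }\tau .
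\end{equation}

We draw two consequences from Eq.~\eqref{loc}. First, Eq.~\eqref{ls} gives $V(I_j-G_{\tau/2j}F_j)=F_j$, so
\begin{equation}\label{step}
V\left(I_j[\alpha]+W_j[\alpha]\right)-F_j[\alpha]=g^{1/2}VI_{j+1}[\tilde\alpha]+O\!\left(g(1+\tau)^{-2}\right).
\end{equation}
Second, $2\,\mathrm{Im}\langle V\varphi_u,G_uV\varphi_u\rangle=2\pi\oint|T(u\bn,u)|^2d\bn=u\Sigma(u)$. Hence
\begin{equation}\label{rate}
\frac{d}{dt}\|W_j\|^2=2\,\mathrm{Im}\langle W_j,F_j\rangle=u\Sigma(u)|\alpha(\tau)|^2+O(g^{1/2}),\qquad u=\frac{\tau}{2j}.
\end{equation}
The derivative vanishes outside the support of $\alpha$, which lasts a time $O(1/g)$. Therefore $\|W_j\|\le Cg^{-1/2}$ at all times.

We now build the trial function. For $\br\in\mathcal B$ and $\tau\ge u_1$, Eqs.~\eqref{psi0} and \eqref{inc} give
\begin{equation}\label{arr}
\psi_i=gI_1[\alpha_1]+O\!\left(g^2(1+\tau)^{-2}\right),\qquad \alpha_1(\tau)=\frac{a(\tau\ez/2)}{i\tau}.
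\end{equation}
Let $\alpha_2=\tilde\alpha_1$. Abbreviate $W_j=W_j[\alpha_j]$ and $F_j=F_j[\alpha_j]$, and set
\begin{equation}
\Phi=\psi_i+\psi_r,\qquad \psi_r=gW_1+g^{3/2}W_2 .
\end{equation}
The second bounce $g^{3/2}W_2$ has norm $O(g)$ only, but it is needed to make the residual small enough. That residual is
\begin{equation}\label{res}
E=(V_t-V)\psi_i+gF_1+g^{3/2}F_2-V\psi_r-\kappa\left(|\Phi|^2\Phi-|\psi_i|^2\psi_i\right).
\end{equation}
We bound it in three steps.

(a) For $t\le u_1/g$ only the first term is present. It is $O(g)$ for $t\le t_1$, since $V$ is Lipschitz. For $t_1\le t\le u_1/g$, both $V$ and $V_t$ are supported in $|\bx|\le R/t+\tau/2<u_1$, where all the $a_l$ vanish. Only $\delta$ contributes, so $\|E\|\le Cgt^2\cdot t^{-4}$. The time integral is $O(g)$.

(b) For $t\ge u_1/g$ we have $\|V_t\psi_i\|\le Ct^{-4}$, which integrates to $O(g^3)$. To the other linear terms we apply Eq.~\eqref{arr}, and then Eq.~\eqref{step} with $j=1$ and $j=2$:
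\[
V(\psi_i+\psi_r)-gF_1-g^{3/2}F_2=g^2VI_3[\tilde\alpha_2]+O\!\left(g^2(1+\tau)^{-2}\right).
\]
Since $dt=d\tau/g$, the norm of this expression integrates to $O(g)$.

(c) The nonlinear term vanishes for $t<2u_1/g$. At later times its norm is at most $C(\|\psi_i\|_\infty^2+\|\psi_r\|_\infty^2)\|\psi_r\|$. By Eq.~\eqref{sup} and $\|\psi_r\|\le Cg^{1/2}$, its time integral is $O(g^{3/2}\ln^2g)$.

This verifies the first condition in Eq.~\eqref{hyp}. The other two follow from $\|\psi_i\|_\infty\le C/(1+t)$ and Eq.~\eqref{sup}. Equation~\eqref{stab} now yields
\begin{equation}\label{almost}
\|\psi-\psi_i-gW_1\|\le Cg .
\end{equation}

It remains to identify $gW_1$ with the echo. Put $s=2u/g$ and $\sigma=t-s$ in Eq.~\eqref{IFW}, so that $\lambda=t/\sigma$ and
\[
gF_1(s)=(is)^{-1}a(u\ez)\,e^{-ig^2s^3/24}\,V\varphi_u .
\]
By Eq.~\eqref{U}, the kernel of $U(\sigma)$ is
\[
\frac{1}{2\pi i\sigma}\,e^{iS(\br,\sigma)}\,e^{-i\bq\cdot\br'}\,e^{i|\br'|^2/2\sigma},\qquad
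\bq=\frac{\br}{\sigma}+\frac{g\sigma}{2}\ez=\lambda\bet-u\ez .
\]
We replace the last exponential by $1$. Because $U$ is unitary and $|\br'|\le R$, this changes $gW_1$ in norm by at most $\int g\|F_1\|\min(2,R^2/2\sigma)\,ds$. That is $O(g\ln(1/g))$ in general. It is $O(g)$ for $\tau\ge\tau_*$, where $\sigma\ge(\tau_*-2u_2)/g$.

The integral over $\br'$ is now $2\pi T(\bq,u)$. Using $t^3-\sigma^3-s^3=3s\sigma t$, we find that the phases complete a square:
\begin{equation}
S(\br,\sigma)-\frac{g^2s^3}{24}-S(\br,t)=\frac{s}{2\sigma t}\left|\br+\frac{g\sigma t}{2}\ez\right|^2=\frac{\lambda u|\bet|^2}{g}.
\end{equation}
The prefactor is $-i\,ds/(i\sigma\cdot is)=(it)^{-1}(-\lambda\,du/u)$. The result is exactly $(it)^{-1}e^{iS(\br,t)}b_\tau$, so Eq.~\eqref{almost} proves Eq.~\eqref{main}. Integrating Eq.~\eqref{rate} with $j=1$ and $dt=2\,du/g$, and multiplying by $g^2$, proves Eq.~\eqref{frac}.

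\section{Results for the beam profile}

We now fix $\tau_*\le\tau\le\infty$ and evaluate Eq.~\eqref{b} for $\bx$ in a bounded set. The amplitude is smooth and compactly supported in $u$, so the standard expansions at a simple stationary point and at a fold apply \cite{Hormander}.

Since $\partial_u(\lambda u)=\lambda^2$, we have
\begin{equation}
\partial_u\Theta=\lambda^2|\bet|^2-2\lambda u\eta_z=|\bq|^2-u^2 .
\end{equation}
The stationary points therefore describe elastic scattering, $\bq=u\bn$. At such a point
\begin{equation}\label{rays}
\bx=u\ez+\frac u\lambda(\bn+\ez),\qquad \Theta=\frac{2u^3(1+n_z)}{\lambda},\qquad \partial_u^2\Theta=2uJ,\quad J=\lambda-2-2n_z .
\end{equation}
There are at most two of them, counted with multiplicity. Indeed, for finite $\tau$, $\lambda^{-2}\partial_u\Theta$ is a cubic in $u$ that is nonnegative at $u=\tau/2$ and tends to $-\infty$, so one root lies at or beyond $\tau/2$. For $\tau=\infty$ it is a quadratic.

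Away from $J=0$, stationary phase and Eq.~\eqref{T} give
\begin{equation}\label{fringe}
b_\tau(\bx)=\sum_{\text{stationary }u}\epsilon\,\frac{\lambda}{u}\sqrt{\frac{g}{2|J|}}\;a(u\ez)\,f(u,\bn)\,e^{i\Theta/g}+O(g^{3/2}),
\end{equation}
with $\epsilon=1$ for $J>0$ and $\epsilon=-i$ for $J<0$. Where there is no stationary point, $b_\tau$ is smaller than any power of $g$. Equation~\eqref{fringe} fixes the position and the contrast of the fringes in $|a+b_\tau|^2$. Inside the main cloud, each of the two rays beats against $a$, which produces two crossing families of fringes. Outside the cloud, the rays beat against each other.

The rays merge where $J=0$. There Eq.~\eqref{rays} gives $\xi_z=3u/2$ and $\xi_y^2=u^2(1/\lambda-1/4)$. The caustic is thus an arc of the cubic curve
\begin{equation}\label{cubic}
3\xi_y^2=\xi_z^2\left(1-\frac{16\,\xi_z}{9\tau}\right).
\end{equation}
With $\bn=(\sin2\vartheta,\cos2\vartheta)$, the condition $J=0$ reads $2u/\tau=(1+2\cos2\vartheta)/(2+2\cos2\vartheta)$. This is the relation found in Ref.~\cite{Henson}. The curve obtained there for noninteracting atoms and a hard cylinder is therefore valid for all the barriers and couplings considered here.

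The wave function stays finite on the caustic. One more differentiation gives
\[
\partial_u^3\Theta=\frac{24\lambda^4|\bet|^2}{\tau^2}-\frac{24\lambda^3\eta_z}{\tau}+6\lambda^2 .
\]
On the caustic $\eta_z=u/2$, $|\bet|^2=u^2/\lambda$ and $u/\tau=(\lambda-1)/2\lambda$, so $\partial_u^3\Theta=6\lambda$. Every point of the caustic is therefore a fold. For nearby $\bx$, let $u$ be the zero of $\partial_u^2\Theta$, and let $\beta=\partial_u\Theta$ at that zero. For $\beta=O(g^{2/3})$,
\begin{equation}\label{airy}
b_\tau(\bx)=e^{-i\pi/4}\sqrt{\frac{2\pi}{u}}\left(\frac{g\lambda^2}{3}\right)^{1/3}a(u\ez)\,f(u,\bn)\,e^{i\Theta/g}\,
\mathrm{Ai}\!\left(\frac{\beta}{(3\lambda g^2)^{1/3}}\right)+O(g^{2/3}),
\end{equation}
with $\bn=\bq/|\bq|$. This is the profile of the jets. Their peak density and their width in $\bx$ both scale as $g^{2/3}$. Wherever $af\ne0$, the main Airy lobe has norm of order $g^{2/3}\gg g$, so the bound \eqref{main} resolves it.

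The formulas simplify in the far field, where $\lambda\to1$. Because $V\varphi_u$ is Lipschitz with compact support, both $|\bet|T$ and $\bet\cdot\nabla T$ are square integrable. Together with $\lambda-1=O(1/\tau)$ and $|e^{ix}-1|\le2|x|^{1/2}$, this gives $\|b_\tau-b_\infty\|\le C(g\tau)^{-1/2}$. For $t\ge g^{-4}$, Eq.~\eqref{main} therefore holds with
\begin{equation}
b_\infty(\bx)=-\int_0^\infty\frac{du}{u}\,a(u\ez)\,T(\bx-2u\ez,u)\,e^{iu|\bx-u\ez|^2/g}.
\end{equation}
The phase is now a cubic polynomial in $u$. Its stationary points and values are
\begin{equation}\label{far}
u_\pm=\frac{2\xi_z\pm D}{3},\qquad
\Theta_\pm=\frac{2}{27}\left[\xi_z(\xi_z^2+9\xi_y^2)\mp D^3\right],\qquad D=\sqrt{\xi_z^2-3\xi_y^2}.
\end{equation}
In Eq.~\eqref{fringe} one has $J=\pm D/u_\pm$. In Eq.~\eqref{airy} one has $u=2\xi_z/3$, and the argument of the Airy function is $-D^2/(9g)^{2/3}$.

Real positive roots require $\xi_z\ge\sqrt3\,|\xi_y|$. \emph{The far-field echo is thus confined to a wedge of half-angle $30^\circ$, and the jets run along its edges.} Geometrically, atoms that return with speed $u$ are scattered onto a circle of radius $u$ centered at $2u\ez$. All these circles touch the same two lines, at the angle $\arcsin\frac12$.

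Atoms in the jets have $n_z=-\frac12$, so the brightness along a jet measures $|a(u\ez)f|^2$ at a fixed deflection of $60^\circ$. The phase gradient is $\nabla_{\bx}\Theta=2u^2(\bn+\ez)$. Where a jet overlaps the main cloud, the fringes therefore have their normal at $60^\circ$ to the vertical and a period $\pi g/u^2$ in $\bx$. In dimensional form, this velocity period is $\pi\hbar g/mu^2$.

The coupling $\kappa$ does not appear in Eq.~\eqref{b}. Interactions shape $a$ during the initial expansion, but an interacting and a noninteracting pulse with the same $a$ have the same late-time profile up to $O(g)$. The reason is that the sound speed at the barrier is $\sqrt\kappa\,|a|/t$, so the Mach number on return, $2u^2/(g\sqrt\kappa\,|a|)$, is automatically large. At this order the jets and fringes do not distinguish the Bogoliubov dispersion law from that of free atoms.

The kinematic predictions can be compared with Ref.~\cite{Henson}. A Thomas-Fermi radius $R\approx11~\mu$m and a trap frequency $\omega_r=2\pi\times550$~Hz give a maximum classical launch speed $u_2=\omega_rR\approx38$~mm/s. The last atoms then return at $2u_2/g\approx7.8$~ms. The tip of the curve \eqref{cubic} corresponds to $u=3\tau/8$, so the closed front opens into two jets at $8u_2/3g\approx10$~ms. The simulations in Ref.~\cite{Henson} show the BEC near the edge of the cloud at 7.2~ms, and a detached front at 11~ms. The fringes measured there are perpendicular to a direction about $60^\circ$ from upstream.

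This comparison is only indicative. In that experiment $gR/u_2^2\approx0.07$ is small, but $mgR^2/\hbar u_2\approx2$ is not. The latter parameter measures the phase $|\br'|^2/2\sigma$ dropped above, so we do not claim that the error in Eq.~\eqref{main} is numerically small there. A pulse copied from the trapped ground state also has slow and fast velocity tails, which assumption (iii) excludes. For $\kappa=0$, unitarity shows that any such remainder adds at most its own norm to the error.

\section{Conclusions}

We have obtained the wave function of an interacting atom laser pulse that falls past a soft barrier, with a proved error bound for weak gravity. Ray theory gave the location of the caustic. Equation~\eqref{b} also gives the finite profile of the jets, the amplitude and phase of the fringes, and the scattered fraction, at any distance up to the far field. The jets end at $30^\circ$ to the vertical. The fringes form a hologram of the scattering amplitude of the trapped BEC, with the main cloud as the reference wave.

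Three extensions remain open. One is to include atoms with speeds of order $g^{1/3}$, whose departure and return are not separate events. Another is to let the barrier grow as $g\to0$, which would bring the theory closer to the existing experiment. The third is to resolve the second bounce $W_2$. The circle construction places it in a narrower wedge of half-angle $\arcsin\frac14$, but its norm is of the same order as our error.

\appendix

\section{Expansion Without Gravity}\label{appA}

We use the standard method of integrating backward from $t=\infty$ \cite{Cazenave}. Write $\mathcal N(\psi)=\kappa|\psi|^2\psi$. For $\tilde\psi=(it)^{-1}e^{i|\br|^2/2t}A(\br/t,t)$,
\[
(i\partial_t-H_0)\tilde\psi-\mathcal N(\tilde\psi)=\frac{e^{i|\br|^2/2t}}{it}\left[i\partial_tA+t^{-2}\left(\tfrac12\Delta A-\mathcal N(A)\right)\right].
\]
Take $A=\sum_{l=0}^3t^{-l}a_l$ with $a_0=a$. Define $a_l$ recursively by equating $il\,a_l$ to the coefficient of $t^{-(l-1)}$ in $\frac12\Delta A-\mathcal N(A)$. This does not enlarge the support, so $V\tilde\psi=0$ for $t>R/u_1$. The residual $\tilde E$ displayed above is $O(t^{-5})$ in $H^2$. The function $\tilde\psi$ and its first two spatial derivatives are bounded by $C/t$.

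The correction $\delta$ must solve
\[
\delta(t)=i\int_t^\infty e^{-i(t-s)(H_0+V)}\left[\mathcal N(\tilde\psi+\delta)-\mathcal N(\tilde\psi)-\tilde E\right](s)\,ds .
\]
The propagator is uniformly bounded on $H^2$, which is the domain of $H_0+V$ and an algebra. Consider the ball $\sup_{t\ge t_1}t^4\|\delta\|_{H^2}\le K$. The term $\tilde E$ contributes at most $K/2$ if $K$ is large. On the ball, the nonlinear term at time $s$ has Lipschitz constant at most $C(s^{-2}+K^2s^{-8})$ in $H^2$. For large $t_1$ the right-hand side is therefore a contraction of the ball, which proves Eq.~\eqref{psi0}.

The solution extends back to $t=0$ by the argument of Ref.~\cite{Brezis}. Conservation of norm and energy bounds $\|\psi^0\|_{H^1}$. The Brezis-Gallouet inequality then gives $\|\psi^0\|_\infty^2\le C\ln(2+\|\psi^0\|_{H^2})$. Since $\|\mathcal N(\psi^0)\|_{H^2}\le C\|\psi^0\|_\infty^2\|\psi^0\|_{H^2}$, Gronwall's inequality keeps the $H^2$ norm finite on $[0,t_1]$.

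\section{Nonlinear Stability}\label{appB}

In the falling frame, Eq.~\eqref{gp} is a defocusing cubic equation with a moving Lipschitz potential. Its energy changes at a rate of at most $gt\|\nabla V\|_\infty$, so $\psi$ exists globally in $H^1$ \cite{Cazenave}. Put $w=\psi-\Phi$. Then
\[
(i\partial_t-H_0-gz)w=Vw+\mathcal N(\psi)-\mathcal N(\Phi)-E,\qquad w(0)=0 .
\]
For $\kappa=0$, unitarity gives $\|w\|\le\int\|E\|\,dt$ at all times.

For $\kappa>0$ we use the two-dimensional Strichartz inequality \cite{Cazenave}. If $(i\partial_t-H_0)w=Q_1+Q_2$ on an interval starting at $t_0$, then
\[
X\equiv\|w\|_{L^\infty_tL^2}+\|w\|_{L^4_tL^4}\le C\left(\|w(t_0)\|+\|Q_1\|_{L^1_tL^2}+\|Q_2\|_{L^{4/3}_tL^{4/3}}\right).
\]
The same inequality holds for $H_0+gz$, because the transformation \eqref{inc} preserves these norms.

Let $w_m=\|w(m)\|$, $E_m=\int_m^{m+1}\|E\|\,dt$ and $Y_m=w_m+E_m$. We have $|\mathcal N(\psi)-\mathcal N(\Phi)|\le C(|\Phi|^2|w|+|w|^3)$, and $V$ and $\Phi$ are uniformly bounded. On an interval of sufficiently small fixed length, the terms linear in $w$ can thus be absorbed into the left-hand side, while the cubic term contributes $CX^3$. A continuity argument, repeated over a fixed number of such intervals, gives $X\le CY_m$ on $[m,m+1]$, provided $Y_m$ is below a fixed threshold.

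To avoid losing a constant factor at each step, we use the exact balance of the norm. The term $Vw$ drops out of it. So does the first term of $|\psi|^2\psi-|\Phi|^2\Phi=|\psi|^2w+(|\psi|^2-|\Phi|^2)\Phi$. Hence
\[
\frac{d}{dt}\|w\|^2\le4\kappa\|\Phi\|_\infty^2\|w\|^2+2\kappa\|\Phi\|_\infty\|w\|_3^3+2\|E\|\,\|w\| .
\]
Since $\|w\|_3^3\le\|w\|\,\|w\|_4^2$, integration over $[m,m+1]$ gives
\[
w_{m+1}^2\le w_m^2+C\left(M_m^2+M_mY_m\right)Y_m^2+CE_mY_m .
\]
Suppose that $Y_m\le Kg$ for all $m\le N$, with $Kg$ below the threshold. Then
\[
w_{m+1}\le\left[1+C(M_m^2+KgM_m)\right]w_m+CE_m .
\]
By Eq.~\eqref{hyp}, this implies
\[
Y_{N+1}\le C_1g\exp\left[C_2Kg\ln\frac{N+2}{g}\right],
\]
with $C_1$ and $C_2$ independent of $K$. Choose $K=2C_1$. If $c$ and $g$ are small enough, the exponential is at most $2$ for $N\le e^{c/g}$. Induction on $N$ then proves Eq.~\eqref{stab}.

\section{Radiated Wave at the Barrier}\label{appC}

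Let $\alpha$ be supported in $[\tau_1,\tau_2]$. Put $h(\tau)=\alpha(\tau)V\varphi_{\tau/2j}$, extended by zero to all real $\tau$. By Eq.~\eqref{U},
\begin{equation}\label{Wint}
W_j(t)=-ie^{iS_j(\tau)/g}\int_0^\infty e^{i\Omega(g\sigma)/g}B(\sigma,g\sigma)\,d\sigma,
\end{equation}
where
\begin{gather*}
B(\sigma,\rho)=e^{-i\rho z/2}e^{-i\sigma H_0}e^{-i\rho z/2}h(\tau-\rho),\\
\Omega(\rho)=S_j(\tau-\rho)-S_j(\tau)-\frac{\rho^3}{24},\qquad
\Omega'(\rho)=\frac{(\tau-\rho)^2}{8j^2}-\frac{\rho^2}{8}.
\end{gather*}
Choose a smooth cutoff $\chi(\rho)$ that equals $1$ near $0$ and vanishes for $\rho\ge\rho_0=\tau_1/2j$. On the support of $\chi B$ we have $\Omega'\ge3\tau_1^2/32j^2$. We split Eq.~\eqref{Wint} into the parts containing $\chi$ and $1-\chi$.

\emph{The part containing $\chi$.} This part vanishes unless $\tau_1\le\tau\le\tau_2+\rho_0$. With $u=\tau/2j$ we have $\Omega'(0)=u^2/2$. Setting $g=0$ inside the integral gives, apart from the factor $e^{iS_j/g}$,
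\[
-i\int_0^\infty e^{iu^2\sigma/2}e^{-i\sigma H_0}h(\tau)\,d\sigma=-G_uh(\tau),
\]
which yields the first term of Eq.~\eqref{loc}. We must show that this replacement costs $O(g)$.

Insert a second cutoff $\gamma(\sigma)$, equal to $0$ for $\sigma\le1$ and to $1$ for $\sigma\ge2$. In the part containing $1-\gamma$, the integrand changes by $O(g)$ in $L^2(\mathcal B)$ over a bounded range of $\sigma$. For the rest, put $P(\sigma,\rho)=\gamma\chi B$. The explicit kernel of $e^{-i\sigma H_0}$ gives $|\partial_\sigma^k\partial_\rho^lP|\le C_{kl}\,\sigma^{-1-k}$ on $\mathcal B$. Three integrations by parts replace $P$ by $L_g^3P$, where
\[
L_gP=i(\partial_\sigma+g\partial_\rho)(P/\Omega').
\]
There are no boundary terms, either for $g>0$ or for $g=0$. Since $g\sigma\le\rho_0$ on the support of $P(\sigma,g\sigma)$,
\begin{gather*}
|L_0^3P(\sigma,0)|\le C\sigma^{-4},\qquad |L_g^3P(\sigma,g\sigma)-L_0^3P(\sigma,0)|\le Cg\sigma^{-3},\\
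|e^{i\Omega(g\sigma)/g}-e^{iu^2\sigma/2}|\le Cg\sigma^2 .
\end{gather*}
The last two bounds also hold trivially for $g\sigma\ge\rho_0$. The two integrals therefore differ by at most $Cg\int_1^\infty\sigma^{-2}d\sigma=O(g)$.

\emph{The part containing $1-\chi$.} In the variable $\rho=g\sigma$, this part equals
\[
-\int d\rho\;e^{i[S_j(\tau)+\Omega(\rho)]/g}\,\frac{1-\chi(\rho)}{2\pi\rho}\int d^2r'\,e^{ig|\br-\br'|^2/2\rho}\,e^{-i\rho(z+z')/2}\,h(\tau-\rho,\br').
\]
For $\br\in\mathcal B$, the amplitude and its $\rho$ derivatives are bounded uniformly in $g$ and $\tau$, and the support in $\rho$ has bounded length. For large $\tau$ we have $|\Omega'|\ge c\tau^2$ on this support, and two integrations by parts give $O(g^2\tau^{-4})$.

For bounded $\tau$, the only stationary point is $\rho_*=\tau/(j+1)$. It is nondegenerate, with
\[
\Omega''(\rho_*)=-\frac{\tau}{4j},\qquad S_j(\tau)+\Omega(\rho_*)=S_{j+1}(\tau).
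\]
Also $\chi(\rho_*)=0$ whenever $h(\tau-\rho_*)\ne0$. Stationary phase \cite{Hormander} gives $g^{1/2}I_{j+1}[\tilde\alpha]+O(g^{3/2})$, with
\[
\tilde\alpha(\tau)=-\frac{e^{-i\pi/4}}{2\pi\rho_*}\sqrt{\frac{8\pi j}{\tau}}\int e^{-i\rho_*z'/2}\,h(\tau-\rho_*,\br')\,d^2r' .
\]
This envelope is smooth and compactly supported in $(0,\infty)$, which completes the proof of Eq.~\eqref{loc}.

\emph{The bound \eqref{sup}.} The kernel of $U$ gives $\|U(\sigma)h\|_\infty\le\|h\|_1/2\pi\sigma$. For $\sigma<1$, let $h_\ell$ be $h$ smoothed over the length $\ell=\sigma^{1/2}$. Since $h$ is Lipschitz with compact support, $\|h-h_\ell\|_1\le C\ell$. By the Cauchy-Schwarz inequality, the Fourier transform of $h_\ell$ has $L^1$ norm at most $C/\ell$. Hence $\|U(\sigma)h\|_\infty\le C(\ell/\sigma+1/\ell)$. For all $\sigma>0$ we thus have
\[
\|U(\sigma)h\|_\infty\le C\min(\sigma^{-1/2},\sigma^{-1}).
\]
Integration over the emission times $\tau_1/g\le s\le\min(t,\tau_2/g)$ gives Eq.~\eqref{sup}, with the second bound valid for $\tau\ge2\tau_2$.

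\begin{thebibliography}{99}
\bibitem{Carusotto} I. Carusotto, S. X. Hu, L. A. Collins, and A. Smerzi, Phys. Rev. Lett. \textbf{97}, 260403 (2006).
\bibitem{Gladush} Yu. G. Gladush, G. A. El, A. Gammal, and A. M. Kamchatnov, Phys. Rev. A \textbf{75}, 033619 (2007).
\bibitem{Henson} B. M. Henson, X. Yue, S. S. Hodgman, D. K. Shin, L. A. Smirnov, E. A. Ostrovskaya, X. W. Guan, and A. G. Truscott, Phys. Rev. A \textbf{97}, 063601 (2018); arXiv:1711.08886.
\bibitem{Mossman} M. E. Mossman, T. M. Bersano, M. M. Forbes, and P. Engels, Nat. Commun. \textbf{12}, 7226 (2021).
\bibitem{Kramer} T. Kramer and M. Rodr\'iguez, Phys. Rev. A \textbf{74}, 013611 (2006).
\bibitem{Riou} J.-F. Riou \emph{et al.}, Phys. Rev. A \textbf{77}, 033630 (2008).
\bibitem{Farrell} L. M. Farrell, W. Kirkby, A. Harris, D. Tyler, M. Olshanii, and D. H. J. O'Dell, arXiv:2609.32232.
\bibitem{Guyomard} J. Guyomard, J. Pahl, E. Rasel, and N. Gaaloul, arXiv:2611.13032.
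\bibitem{Fabrikant} I. I. Fabrikant, Phys. Rev. A \textbf{40}, 2373 (1989); A. A. Khuskivadze, I. I. Fabrikant, and U. Thumm, Phys. Rev. A \textbf{68}, 063405 (2003).
\bibitem{Paulus} G. G. Paulus, W. Becker, W. Nicklich, and H. Walther, J. Phys. B \textbf{27}, L703 (1994).
\bibitem{Huismans} Y. Huismans \emph{et al.}, Science \textbf{331}, 61 (2011).
\bibitem{Faria} C. Figueira de Morisson Faria, H. Schomerus, and W. Becker, Phys. Rev. A \textbf{66}, 043413 (2002).
\bibitem{Tolstikhin} O. I. Tolstikhin and T. Morishita, Phys. Rev. A \textbf{86}, 043417 (2012); T. Morishita and O. I. Tolstikhin, Phys. Rev. A \textbf{96}, 053416 (2017).
\bibitem{Agmon} S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2}, 151 (1975).
\bibitem{Avron} J. E. Avron and I. W. Herbst, Commun. Math. Phys. \textbf{52}, 239 (1977).
\bibitem{Carles} R. Carles and Y. Nakamura, Hokkaido Math. J. \textbf{33}, 719 (2004).
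\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed. (Springer, Berlin, 1990), Theorems 7.7.1, 7.7.5 and 7.7.18.
\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations} (American Mathematical Society, Providence, 2003).
\bibitem{Brezis} H. Brezis and T. Gallouet, Nonlinear Anal. \textbf{4}, 677 (1980).
\end{thebibliography}

\end{document}
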